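\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\So}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cor}{\mathfrak{Cor}}
\newcommand{\Funct}{\mathfrak{Funct}}
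\newcommand{\END}{\mathcal{E}nd}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\Fun}{\operatorname{Fun}}

\begin{document}
\title[Tensor functors between Morita duals: a short proof]{A short proof of the classification of tensor functors between Morita duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo and Plavnik showed that tensor functors $\D^*_\N\to\C^*_\M$ between Morita duals of fusion categories correspond, compatibly with composition, to $(\C,\D)$-bimodule categories $\So$ equipped with a $\C$-module equivalence $\So\boxtimes_\D\N\to\M$. We give a short proof that uses neither algebra objects, nor the double centralizer theorem, nor the Morita duality between module categories. It rests on the universal property of $\boxtimes_\D$ and on the splitting of the unit of an adjunction.
\end{abstract}

\maketitle

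\section{Introduction}

{\bf 1.} We work over an algebraically closed field $k$ of characteristic zero. Module and bimodule categories over fusion categories are finite semisimple, functors between them are $k$-linear, and indecomposable module categories are nonzero. A \emph{tensor functor} is a $k$-linear strong monoidal functor, and isomorphisms of tensor functors are monoidal. Our general reference is \cite{EGNO}.

\smallbreak
If $\M$ is an indecomposable left module category over a fusion category $\C$, its module endofunctors form a fusion category $\C^*_\M=\END_\C(\M)$, the \emph{Morita dual} of $\C$ with respect to $\M$. Group-theoretical categories and equivariantizations arise in this way. Galindo and Plavnik \cite{GP} classified the tensor functors between any two Morita duals, and the purpose of this note is to simplify the proof of their theorem.

\medbreak {\bf 2.} The theorem compares two categories with the same objects, namely the pairs $(\C,\M)$ as above. In the category $\Funct$, an arrow $(\C,\M)\to(\D,\N)$ is an isomorphism class of tensor functors $\C^*_\M\to\D^*_\N$, and arrows compose as functors do. The category $\Cor$ has the following arrows and composition.
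\begin{itemize}
\item[(1)] An \textbf{arrow} $(\C,\M)\to(\D,\N)$ is represented by a pair $(\So,\alpha)$ consisting of a $(\C,\D)$-bimodule category $\So$ and a left $\C$-module equivalence $\alpha:\So\boxtimes_\D\N\to\M$. We identify $(\So,\alpha)$ with $(\So',\alpha')$ when some bimodule equivalence $\phi:\So\to\So'$ satisfies
\[
\alpha\cong\alpha'\circ(\phi\boxtimes_\D\id_\N)\quad\text{as $\C$-module functors.}
\]
We then say that $\phi$ \emph{relates} the two pairs.
\item[(2)] The \textbf{composite} of $(\So,\alpha):(\C,\M)\to(\D,\N)$ followed by $(\cU,\beta):(\D,\N)\to(\E,\cL)$ is
\[
(\So,\alpha)\odot(\cU,\beta)=\bigl(\So\boxtimes_\D\cU,\ \alpha\circ(\id_\So\boxtimes_\D\beta)\bigr),
\]
with the associativity equivalence of the tensor product understood.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.1]{GP}}]\label{main}
There is a contravariant equivalence $\Phi:\Cor\to\Funct$ that is the identity on objects. It sends $(\So,\alpha):(\C,\M)\to(\D,\N)$ to the class of the tensor functor
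\[
\D^*_\N\to\C^*_\M,\qquad T\mapsto\alpha\circ(\id_\So\boxtimes_\D T)\circ\alpha^{-1}.
\]
\end{theorem}

\begin{remark}
This formula is the one given in \cite[Section 4]{GP} for the inverse of the functor $\mathcal K:\Funct\to\Cor$ constructed there. We therefore obtain the same equivalence that is used in the applications in \cite{GP}.
\end{remark}

\medbreak {\bf 3.} The proof in \cite{GP} depends on the duality of Etingof and Ostrik \cite{EO} between module categories over $\D$ and over $\D^*_\N$. This duality is needed to define $\mathcal K$, to show that $\mathcal K$ preserves composition, and to construct the inverse. One can shorten the deduction by quoting instead that $\N$ is an invertible bimodule category \cite[Proposition 4.2]{ENO3}, or that its Morita context is strong \cite[Section 3]{FGJS}, but the difficulty then lies in the quoted result. The standard route to these results goes through the double centralizer theorem \cite[Theorem 3.27]{EO}. That theorem is proved by realizing $\N$ as the category of modules over an algebra in $\D$, following Ostrik \cite{Os}, and then computing with bimodules. Its recent generalization in \cite[Theorem 2.31]{DS} also works with algebras.

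\medbreak {\bf 4.} Our proof uses none of the results just listed. It has three steps.
\begin{itemize}
\item[(a)] $\Phi$ is a functor, by transport of structure along $\alpha$.
\item[(b)] $\Phi$ is bijective on arrows whose target has the form $(\B,\B)$. This is a restatement of the definitions.
\item[(c)] Every object of $\Cor$ is isomorphic to one of the form $(\B,\B)$.
\end{itemize}
The content of the theorem is in (c). It comes from Proposition \ref{key}, which says that composition of module functors is an equivalence out of a relative tensor product. We prove the proposition by writing down the inverse of this functor on morphisms.

\smallbreak
The statement of Proposition \ref{key} is a form of the categorical Morita theorem, and the cases we need are known \cite{ENO3,FGJS}. Its proof is modeled on the classical argument that a surjective pairing in a Morita context of rings is bijective \cite[Chapter II, Theorem 3.4]{Bass}. In its simplest case that argument reads: if $uv=1$, then $x\otimes y=u(vx)\otimes y=u\otimes v(xy)$, so $z\mapsto u\otimes vz$ inverts multiplication. We replace $uv=1$ by the condition that $\one$ is a retract of $uv$. This condition is familiar from M\"uger's Morita contexts \cite{Mu}, the semisimple $2$-categories of Douglas and Reutter \cite{DR}, and the condensations of Gaiotto and Johnson-Freyd \cite{GJF}. What we add is the observation that the classical computation then applies directly to the universal property of $\boxtimes$, together with the reduction (a)--(c).

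\medbreak {\bf 5.} Section \ref{prelim} lists the facts we quote and records the transport of a bimodule structure along an equivalence. Section \ref{composition} contains Proposition \ref{key}. Steps (a)--(c) are carried out in Section \ref{proof}.

\section{Preliminaries}\label{prelim}

We quote three facts, (F1)--(F3) below. The first and the third are already needed to formulate Theorem \ref{main}, and the second is an elementary consequence of rigidity.

\subsection{Module functors}
Let $\cP$ and $\cQ$ be left module categories over a fusion category $\D$.
\begin{itemize}
\item[(F1)] The category $\Fun_\D(\cP,\cQ)$ of module functors is finite semisimple. If $\cP$ is indecomposable, then $\D^*_\cP$ is a fusion category \cite[Theorems 2.15 and 2.16]{ENO}.
\item[(F2)] The left and right adjoints of a module functor $\cP\to\cQ$, which exist because $\cP$ and $\cQ$ are finite semisimple, are module functors. The units and counits are module transformations \cite[Corollary 2.13]{DSS}.
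\end{itemize}

\subsection{Tensor product of module categories}
Let $\X$ be a right and $\Y$ a left $\D$-module category. We write actions by juxtaposition and omit associativity constraints. A bilinear functor $H:\X\times\Y\to\Z$ is \emph{balanced} if it is equipped with natural isomorphisms $b_{x,c,y}:H(xc,y)\to H(x,cy)$ such that
\begin{equation}\label{balanced}
b_{x,cd,y}=b_{x,c,dy}\circ b_{xc,d,y}
\end{equation}
for all $x\in\X$, $c,d\in\D$ and $y\in\Y$. A natural transformation between balanced functors is \emph{balanced} if it commutes with these isomorphisms.
\begin{itemize}
\item[(F3)] There are a finite semisimple category $\X\boxtimes_\D\Y$ and a balanced functor $(x,y)\mapsto x\boxtimes y$ into it with the following property. For every finite semisimple $\Z$, restriction is an equivalence from the category of functors $\X\boxtimes_\D\Y\to\Z$ to the category of balanced functors $\X\times\Y\to\Z$ and balanced transformations \cite[Definition 3.3 and Proposition 3.5]{ENO3}.
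\end{itemize}
We include in (F3) its usual formal consequences \cite{ENO3,Gr,Sch}. Outer actions on $\X$ and $\Y$ pass to $\X\boxtimes_\D\Y$, and the universal property holds also for functors and transformations that respect these actions. The tensor product is functorial in both factors, and it is associative and unital up to natural bimodule equivalences.

These properties make $\Cor$ a category. Being related is an equivalence relation, since bimodule equivalences can be composed and inverted. It is respected by $\odot$, since they can be tensored. The associativity equivalence relates the two composites of three pairs, because both act by
\[
S\boxtimes S'\boxtimes S''\boxtimes N\mapsto\alpha\bigl(S\boxtimes\alpha'(S'\boxtimes\alpha''(S''\boxtimes N))\bigr).
\]
The unit equivalences show that $\D$, with the action functor $\D\boxtimes_\D\N\to\N$, represents the identity of $(\D,\N)$.

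\subsection{Bimodule structures and tensor functors}
Let $\A$ be a fusion category, and let $\A^{\op}$ be $\A$ with the reversed tensor product. To make a left $\C$-module category $\X$ into a $(\C,\A^{\op})$-bimodule category is to give a tensor functor $\rho:\A\to\END_\C(\X)$. We denote this bimodule category by $\X^\rho$, and the tensor structure of $\rho$ by $\rho^2_{A,B}:\rho(A)\circ\rho(B)\to\rho(A\otimes B)$.

A bimodule functor $\X^\rho\to\M^F$ is a $\C$-module functor $\alpha$ together with isomorphisms of $\C$-module functors $\gamma_A:\alpha\circ\rho(A)\to F(A)\circ\alpha$, natural in $A\in\A$, such that
\begin{equation}\label{bimod}
(F^2_{A,B}\,\alpha)\circ(F(A)\,\gamma_B)\circ(\gamma_A\,\rho(B))=\gamma_{A\otimes B}\circ(\alpha\,\rho^2_{A,B}).
\end{equation}
If such a $\gamma$ exists, we say that $\alpha$ \emph{extends} to a bimodule functor. This property depends only on the isomorphism class of the $\C$-module functor $\alpha$.

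\begin{lemma}\label{transport}
Let $\X^\rho$ be a $(\C,\A^{\op})$-bimodule category and let $\alpha:\X\to\M$ be a left $\C$-module equivalence. The tensor functors $F:\A\to\END_\C(\M)$ for which $\alpha$ extends to a bimodule functor $\X^\rho\to\M^F$ form exactly one isomorphism class, that of $A\mapsto\alpha\circ\rho(A)\circ\alpha^{-1}$.
\end{lemma}

\begin{proof}
The functor $F(A)=\alpha\circ\rho(A)\circ\alpha^{-1}$ comes with a natural isomorphism $\gamma_A:\alpha\circ\rho(A)\to F(A)\circ\alpha$. Precomposition with $\alpha$ is an equivalence $\END_\C(\M)\to\Fun_\C(\X,\M)$, so \eqref{bimod} has a unique solution $F^2$. It is a tensor structure because $\rho^2$ is one.

By the same equivalence, the other pairs $(F',\gamma')$ of a functor and such a natural isomorphism are exactly those with $\gamma'_A=(\tau_A\,\alpha)\circ\gamma_A$ for a natural isomorphism $\tau:F\to F'$. For this pair the solution of \eqref{bimod} is $\tau_{A\otimes B}\circ F^2_{A,B}\circ(\tau_A\otimes\tau_B)^{-1}$, which is the tensor structure on $F'$ that makes $\tau$ monoidal.
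\end{proof}

\section{Composition of module functors}\label{composition}

Fix a fusion category $\D$. For left $\D$-module categories we abbreviate $[\cP,\cQ]=\Fun_\D(\cP,\cQ)$, and we write composition from left to right:
\[
xy:=y\circ x\in[\cP,\cR]\qquad\text{for }x\in[\cP,\cQ],\ y\in[\cQ,\cR].
\]
This product is strictly associative and unital. It makes $[\cP,\cQ]$ a bimodule category over $[\cP,\cP]=(\D^*_\cP)^{\op}$ and $[\cQ,\cQ]$. The functor $(x,y)\mapsto xy$ is a $[\cQ,\cQ]$-balanced bimodule functor, all of whose constraints are identities.

\begin{proposition}\label{key}
Let $\cP,\cQ,\cR$ be indecomposable left $\D$-module categories with $[\cP,\cQ]\neq0$. Then
\[
\mu_{\cP\cQ\cR}:[\cP,\cQ]\boxtimes_{[\cQ,\cQ]}[\cQ,\cR]\to[\cP,\cR],\qquad x\boxtimes y\mapsto xy,
\]
is an equivalence of $([\cP,\cP],[\cR,\cR])$-bimodule categories.
\end{proposition}

\begin{proof}
Write $\mu$ for this bimodule functor, $\cT$ for its source, and $b$ for the balancing of $\boxtimes$. It suffices to show that $\mu$ is an equivalence of categories. We suppress the canonical isomorphisms $\mu(x\boxtimes y)\cong xy$ and $w(x\boxtimes y)\cong wx\boxtimes y$, and the module constraint $\mu(wt)\cong w\mu(t)$ that they induce, where $w\in[\cP,\cP]$ and $t\in\cT$. By the definition of $\mu$, every $\mu(b_{x,c,y})$ is then an identity.

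Choose a nonzero $u\in[\cP,\cQ]$, let $v\in[\cQ,\cP]$ be its right adjoint, and put $w=uv$. The unit $i:\one\to w$ is nonzero, since it corresponds to $\id_u$ under the adjunction. As $\one$ is a simple object of the semisimple category $[\cP,\cP]$, there is a morphism
\[
r:w\to\one\qquad\text{with}\qquad r\circ i=\id_\one.
\]

Define $\sigma:[\cP,\cR]\to\cT$ by $\sigma(z)=u\boxtimes vz$. Then $\mu\sigma$ is the functor $z\mapsto wz$. To compute $\sigma\mu$, note that $vx\in[\cQ,\cQ]$ for $x\in[\cP,\cQ]$, so we have natural isomorphisms
\[
b_{u,vx,y}:\ w(x\boxtimes y)=u(vx)\boxtimes y\longrightarrow u\boxtimes(vx)y=\sigma\mu(x\boxtimes y).
\]
As functors of $(x,y)$, the source has balancing $b_{wx,c,y}$ and the target has the identity balancing. The transformation is therefore balanced if
\[
b_{u,vxc,y}=b_{u,vx,cy}\circ b_{uvx,c,y},
\]
and this is an instance of \eqref{balanced}. By (F3) it extends to a natural isomorphism $\theta_t:wt\to\sigma\mu(t)$, $t\in\cT$. Moreover $\mu(\theta_t)=\id_{w\mu(t)}$ for all $t$, by (F3) again, because this holds for $t=x\boxtimes y$.

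Given $f:\mu(t)\to\mu(t')$, let $\tilde f$ be the composite
\[
t\xrightarrow{\ it\ }wt\xrightarrow{\ \theta_t\ }\sigma\mu(t)\xrightarrow{\ \sigma(f)\ }\sigma\mu(t')\xrightarrow{\ \theta_{t'}^{-1}\ }wt'\xrightarrow{\ rt'\ }t'.
\]
Since $\mu(\theta)=\id$ and $r\circ i=\id_\one$, we have
\[
\mu(\tilde f)=(r\mu(t'))\circ(wf)\circ(i\mu(t))=f.
\]
If $f=\mu(g)$ for some $g:t\to t'$, then the naturality of $\theta$ gives
\[
\tilde f=(rt')\circ(wg)\circ(it)=g.
\]
Hence $\mu$ is fully faithful.

Finally, $iz$ and $rz$ exhibit any $z\in[\cP,\cR]$ as a retract of $wz=\mu\sigma(z)$. The corresponding idempotent lifts to $\sigma(z)$ by full faithfulness, and $\mu$ sends the image of the lift to an object isomorphic to $z$.
\end{proof}

\begin{remark}
The semisimplicity in (F1) shortens this argument but is not what makes it work. Suppose we know only that the categories are abelian, that $\mu$ and the actions are right exact, and that $\one$ is simple. Take for $v$ the left adjoint of $u$ and for $r:w\to\one$ the counit, and define $\sigma$ and $\theta$ as before. Then $r$ is an epimorphism, and so are all $rt$ and $rz$.

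If $\mu(g)=0$, then $wg=0$ and hence $g=0$, so $\mu$ is faithful. Given $f:\mu(t)\to\mu(t')$, the morphism $h=(rt')\circ\theta_{t'}^{-1}\circ\sigma(f)\circ\theta_t$ satisfies $\mu(h)=f\circ\mu(rt)$. By faithfulness $h$ vanishes on the kernel of $rt$, so $h=g\circ(rt)$ for some $g$, and $\mu(g)=f$. Lastly, every $z$ is a quotient of $\mu\sigma(z)$. Applying this also to the kernel of $rz$, we see that $z$ is the cokernel of some $\mu(g)$, so $z\cong\mu(\operatorname{coker}g)$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{proof}

The next three lemmas are steps (a), (b) and (c) of the introduction. We begin with the definition of $\Phi$.

Let $(\So,\alpha)$ represent an arrow $(\C,\M)\to(\D,\N)$. The category $\D^*_\N$ acts on $\N$ by evaluation, which makes $\So\boxtimes_\D\N$ a $(\C,(\D^*_\N)^{\op})$-bimodule category. We define $\Phi(\So,\alpha)$ to be the class of all tensor functors $F:\D^*_\N\to\C^*_\M$ such that
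\begin{equation}\label{def}
\alpha\ \text{ extends to a bimodule functor }\ \So\boxtimes_\D\N\to\M^F.
\end{equation}
By Lemma \ref{transport} this is a single isomorphism class, and it is the one displayed in Theorem \ref{main}.

\begin{lemma}\label{functor}
$\Phi$ is a contravariant functor from $\Cor$ to $\Funct$.
\end{lemma}

\begin{proof}
Suppose that $\phi$ relates $(\So,\alpha)$ to $(\So',\alpha')$. Since $\phi\boxtimes_\D\id_\N$ is a bimodule functor, any $F$ that satisfies \eqref{def} for $\alpha'$ also satisfies it for $\alpha'\circ(\phi\boxtimes_\D\id_\N)\cong\alpha$. Thus $\Phi$ is well defined on arrows. It preserves identities because the action $\D\boxtimes_\D\N\to\N$ is a $(\D,(\D^*_\N)^{\op})$-bimodule functor.

Now let $(\cU,\beta):(\D,\N)\to(\E,\cL)$ be a second arrow, and let $F\in\Phi(\So,\alpha)$ and $G\in\Phi(\cU,\beta)$. Both functors in
\[
\So\boxtimes_\D\cU\boxtimes_\E\cL\xrightarrow{\ \id_\So\boxtimes_\D\beta\ }\So\boxtimes_\D\N^G\xrightarrow{\ \alpha\ }\M^{F\circ G}
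\]
extend to $(\C,(\E^*_\cL)^{\op})$-bimodule functors: the first by \eqref{def} for $\beta$, and the second by \eqref{def} for $\alpha$, restricted along $G$. Hence $F\circ G\in\Phi\bigl((\So,\alpha)\odot(\cU,\beta)\bigr)$.
\end{proof}

\begin{lemma}\label{regular}
For every fusion category $\B$ and every object $(\C,\M)$, the map
\[
\Phi:\Cor\bigl((\C,\M),(\B,\B)\bigr)\to\Funct\bigl((\B,\B),(\C,\M)\bigr)
\]
is bijective.
\end{lemma}

\begin{proof}
Identify $\B$ with $(\B^*_\B)^{\op}$ through right multiplication, and $\So\boxtimes_\B\B$ with $\So$ through the unit equivalence. An arrow is then represented by a $(\C,\B)$-bimodule category $\So$ and a $\C$-module equivalence $\alpha:\So\to\M$. For a tensor functor $F:\B^*_\B\to\C^*_\M$, condition \eqref{def} says that $\alpha$ is isomorphic, as a $\C$-module functor, to a bimodule equivalence $\So\to\M^F$. This means precisely that $(\So,\alpha)$ is related to $(\M^F,\id_\M)$. So the class of $F$ has exactly one preimage.
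\end{proof}

\begin{lemma}\label{iso}
Every object $(\D,\N)$ is isomorphic in $\Cor$ to $(\B,\B)$, where $\B=(\D^*_\N)^{\op}$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{composition}. The functor $N\mapsto(-\otimes N)$ is an equivalence $\N\to[\D,\N]$, inverse to evaluation at $\one$. In the same way $\D\cong[\D,\D]$ as fusion categories, compatibly with the actions on $\N$ and $[\D,\N]$. We make these identifications.

Let $\cP,\cQ,\cR$ range over $\{\D,\N\}$, and put $O_\cP=([\cP,\cP],[\cP,\N])$. Then $O_\D=(\D,\N)$ and $O_\N=(\B,\B)$. All four categories $[\cP,\cQ]$ are nonzero; for $[\N,\D]$, take the right adjoint of a nonzero object of $[\D,\N]$. By Proposition \ref{key} we have arrows
\[
e_{\cP\cQ}=\bigl([\cP,\cQ],\ \mu_{\cP\cQ\N}\bigr):O_\cP\to O_\cQ,
\]
and $e_{\cP\cP}$ is the identity of $O_\cP$. There is an isomorphism of left $[\cP,\cP]$-module functors
\[
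\mu_{\cP\cQ\N}\circ(\id\boxtimes\mu_{\cQ\cR\N})\cong\mu_{\cP\cR\N}\circ(\mu_{\cP\cQ\cR}\boxtimes\id),
\]
because both sides are induced by $(x,y,z)\mapsto xyz$ with identity constraints. In other words, the bimodule equivalence $\mu_{\cP\cQ\cR}$ relates $e_{\cP\cQ}\odot e_{\cQ\cR}$ to $e_{\cP\cR}$. Taking $\cR=\cP$ shows that $e_{\D\N}$ and $e_{\N\D}$ are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ and $Y$ be objects of $\Cor$. By Lemma \ref{iso} there is an isomorphism $e:Y\to Y'$ with $Y'$ of the form $(\B,\B)$. By Lemma \ref{functor}, $\Phi(e)$ is an isomorphism and
\[
\Phi(s)=\Phi(s\odot e)\circ\Phi(e)^{-1}\qquad\text{for all }s\in\Cor(X,Y).
\]
Thus $\Phi:\Cor(X,Y)\to\Funct(Y,X)$ is the composite of $-\odot e$, the map of Lemma \ref{regular}, and $-\circ\Phi(e)^{-1}$, each of which is bijective. So $\Phi$ is fully faithful. Being the identity on objects, it is an equivalence.
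\end{proof}

\begin{remark}
The proof gives a formula for $\Phi^{-1}$. Let $\B=(\D^*_\N)^{\op}$. Since $\mu_{\N\D\N}$ is a $\B$-bimodule functor, $\Phi(e_{\N\D})$ is the identification of $\D^*_\N$ with $\B^*_\B$. Hence $F:\D^*_\N\to\C^*_\M$ corresponds to $(\M^F,\id_\M)\odot e_{\N\D}$, that is, to
\[
\So=\M^F\boxtimes_\B\Fun_\D(\N,\D),\qquad\alpha(M\boxtimes x\boxtimes N)=F\bigl(x(-)\otimes N\bigr)(M).
\]
\end{remark}

\end{document}
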